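\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\def\im{\mathrm{i}}
\def\e{\mathrm{e}}
\def\d{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}

\newtheorem{lem}{Lemma}

\title{Minami's estimate by a triangular change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Minami's bound on an averaged determinant of Green's functions is known to hold for determinants of any order and with magnetic fields. We prove it by applying Hadamard's inequality once, in a suitable basis. The proof works directly with the resolvent and needs no Krein formula, Schur complement or Gaussian integral.
\end{abstract}

\bigskip
\section{Introduction}
Let
\begin{equation*}
H=K+V
\end{equation*}
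be an Anderson Hamiltonian on $\ell^2(\Lambda)$, with $\Lambda\subset\Z^d$ finite or infinite. Here $K$ is any bounded self-adjoint operator, and the values $V_x$ of the potential are independent real random variables with a bounded density $\rho$. We set $G=(H-z)^{-1}$ for $\Im z>0$ and take imaginary parts in the operator sense, $\Im G=(G-G^*)/2\im$. The subject of this note is the estimate
\begin{equation}\label{eq:minami}
\E\Bigl[\det\bigl((\Im G)(x_i,x_j)\bigr)_{i,j=1}^n\Bigr]\leq\pi^n\|\rho\|_\infty^n
\end{equation}
for distinct sites $x_1,\dots,x_n\in\Lambda$. The case of $n=2$ and $K=-\Delta$ is due to Minami \cite{Mi}, who used it to establish Poisson statistics of eigenvalues. The general case was obtained by Graf and Vaghi \cite{GV} and, independently, by Bellissard, Hislop and Stolz \cite{BHS}.

Both papers reduce (\ref{eq:minami}), by Krein's formula, to the inequality
\begin{equation}\label{eq:gv}
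\int \d v_1\cdots\d v_n\,\det\bigl(\Im[\diag(v_1,\dots,v_n)-A]^{-1}\bigr)\leq\pi^n
\end{equation}
for complex $n\times n$ matrices with $\Im A>0$ (Lemma 2 of \cite{GV}), and then write the integrand as a quotient of determinants. In \cite{GV} this is followed by an induction on $n$, in which Cramer's rule and the Schur complement formula lead to a smaller matrix of the same class. In \cite{BHS} the denominator is represented by Gaussian integrals. Later Combes, Germinet and Klein \cite{CGK1,CGK2} found a short route to the eigenvalue counting bounds that follow from (\ref{eq:minami}). Their argument bypasses the determinant, and so does not give (\ref{eq:minami}) or (\ref{eq:gv}). The latter has uses of its own, for instance for correlated potentials \cite{TV}.

We obtain (\ref{eq:minami}) and (\ref{eq:gv}) together, as two instances of one lemma. Label the sites $x_1,\dots,x_n$ by $1,\dots,n$. For $v\in\R^n$ let $D(v)$ be the potential which equals $v_j$ at the site $j$ and vanishes at all other sites. Scalar products are linear in the second argument, and $\Im R>0$ means that $\Im(t,Rt)>0$ for all $t\neq0$.

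\begin{lem}\label{l1}
Let $A$ be an operator on $\ell^2(\Lambda)$ such that, for every $v\in\R^n$, the inverse $R(v)=(D(v)-A)^{-1}$ exists as a bounded operator and $\Im R(v)>0$. Then the matrix $C(v)=\bigl((\Im R(v))(i,j)\bigr)_{i,j=1}^n$ satisfies
\begin{equation*}
\int\d v_1\cdots\d v_n\,\det C(v)\leq\pi^n\,.
\end{equation*}
\end{lem}

The two instances are as follows.
\begin{itemize}
\item[(i)] Fix the potential outside of the $n$ sites and take $A=z-\widehat H$, where $\widehat H=H-D(V_1,\dots,V_n)$. Then $R(v)$ is the resolvent of a self-adjoint operator, so that $\Im R=(\Im z)R^*R>0$, and $G=R(V_1,\dots,V_n)$. Since $\det C>0$ and the joint density of $V_1,\dots,V_n$ is at most $\|\rho\|_\infty^n$, we get (\ref{eq:minami}).
\item[(ii)] Let $\Lambda$ consist of the $n$ sites alone and let $A$ be a matrix with $\Im A>0$. For $u\neq0$ and $t=(D(v)-A)u$ we have $\Im(t,u)=(u,(\Im A)u)>0$. Thus $D(v)-A$ is invertible and
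\begin{equation}\label{eq:pos}
\Im R=R^*(\Im A)R>0\,.
\end{equation}
The conclusion of the lemma is then (\ref{eq:gv}).
\end{itemize}

The idea of the proof is geometric. In case (i), $\det C$ is $(\Im z)^n$ times the squared volume of the parallelepiped with edges $R\delta_1,\dots,R\delta_n$. Changing the potential at the sites $j>k$ moves the $k$-th edge only by a linear combination of the later edges. We may therefore switch that potential off, separately for each edge, without affecting the volume. The volume is at most the product of the new edge lengths, and their squares can be integrated one after the other.

The closest earlier argument is that of \cite{GV}. It too integrates one variable at a time, and the inequality in its induction step is a one-row version of Hadamard's. Indeed, the pointwise bound (\ref{eq:point}) below, though not stated there, can be recovered by iterating that computation before integrating. The device of freezing a random variable in order to decouple a product is also central to \cite{CGK1,CGK2}. Our contribution is the change of basis (\ref{eq:basis}). It takes the place of the reduction to $n\times n$ matrices, of the formulas of Cramer and Schur, and of the induction over matrices with positive imaginary part.

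For $n=2$ Graf and Vaghi also computed the integral (\ref{eq:gv}) exactly (Lemma~1 of \cite{GV}). Its value is not needed for the estimates above, but for completeness we include a short derivation.

\begin{lem}\label{l2}
Let $A=(a_{ij})$ be a $2\times2$ matrix with $\Im A>0$, and set $m=\det\Im A$. Then the integral in (\ref{eq:gv}) equals
\begin{equation}\label{eq:exact}
\frac{\pi^2m}{\sqrt{m^2+\frac12m(|a_{12}|^2+|a_{21}|^2)+\frac1{16}(|a_{12}|^2-|a_{21}|^2)^2}}\,.
\end{equation}
\end{lem}

\section{Proofs}

We rely on two elementary facts. One is the normalization of the Cauchy density,
\begin{equation}\label{eq:cauchy}
\int\d x\,\frac{\Im w}{|x-w|^2}=\pi\,,\qquad(\Im w>0)\,.
\end{equation}
The other is Hadamard's inequality, $\det M\leq\prod_kM_{kk}$ for a positive definite matrix $M$. (Rescale so that all $M_{kk}=1$. The eigenvalues then have arithmetic mean $1$, hence product at most $1$.)

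\medskip\noindent
{\bf Proof of Lemma \ref{l1}.}
For $k=1,\dots,n$ let
\begin{equation*}
u_k=R(v_1,\dots,v_{k-1},0,\dots,0)\,\delta_k\,,\qquad g_k=u_k(k)\,.
\end{equation*}
The number $g_k$ depends only on $v_1,\dots,v_{k-1}$, and $\Im g_k>0$ by hypothesis. Restoring the omitted part of the potential gives
\begin{equation}\label{eq:basis}
t_k:=(D(v)-A)u_k=\delta_k+\sum_{j=k}^nv_ju_k(j)\,\delta_j\,.
\end{equation}
So $t_1,\dots,t_n$ are supported on the $n$ sites, and they form the columns of a triangular $n\times n$ matrix $T$ with diagonal entries $1+v_kg_k\neq0$. Because $R(v)t_k=u_k$, the positive definite matrix $T^*CT$ has the diagonal entries
\begin{equation*}
\Im(t_k,R(v)t_k)=\Im(t_k,u_k)=\Im\Bigl(g_k+\sum_{j=k}^nv_j|u_k(j)|^2\Bigr)=\Im g_k\,.
\end{equation*}
Hadamard's inequality now yields
\begin{equation}\label{eq:point}
\det C=\frac{\det(T^*CT)}{|\det T|^2}\leq\prod_{k=1}^n\frac{\Im g_k}{|1+v_kg_k|^2}\,.
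\end{equation}
The $k$-th factor does not involve $v_{k+1},\dots,v_n$, and its integral over $v_k$ is $\pi$, by (\ref{eq:cauchy}) with $w=-1/g_k$. Integrating the product in the order $v_n,\dots,v_1$ we obtain $\pi^n$.
\hfill$\square$

\medskip\noindent
{\bf Proof of Lemma \ref{l2}.}
Write $y_j=\Im a_{jj}>0$ and $c=a_{12}a_{21}$. Expanding $m=y_1y_2-\frac14|a_{12}-\overline{a_{21}}|^2$ shows, as in \cite{GV}, that
\begin{equation}\label{eq:p}
p:=2y_1y_2+\Re c=2m+\tfrac12\bigl(|a_{12}|^2+|a_{21}|^2\bigr)>|c|\,.
\end{equation}
By (\ref{eq:pos}) the integrand is
\begin{equation*}
m\,|\det R|^2=\frac{m}{|v_1-a_{11}|^2\,|v_2-w|^2}\,,\qquad w=a_{22}+\frac{c}{v_1-a_{11}}\,.
\end{equation*}
We map the $v_1$-axis to the unit circle by $\e^{\im\theta}=(v_1-\overline{a_{11}})/(v_1-a_{11})$, so that
\begin{equation*}
\frac1{v_1-a_{11}}=\frac{\e^{\im\theta}-1}{2\im y_1}\,,\qquad
\Bigl|\frac{\d\theta}{\d v_1}\Bigr|=\frac{2y_1}{|v_1-a_{11}|^2}\,.
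\end{equation*}
In particular $2y_1\Im w=p-\Re(c\,\e^{\im\theta})>0$. After integrating over $v_2$ by means of (\ref{eq:cauchy}) we are left with the standard integral
\begin{equation*}
\int\d v_1\,\frac{\pi m}{|v_1-a_{11}|^2\,\Im w}
=\int_0^{2\pi}\d\theta\,\frac{\pi m}{p-\Re(c\,\e^{\im\theta})}
=\frac{2\pi^2m}{\sqrt{p^2-|c|^2}}\,.
\end{equation*}
By (\ref{eq:p}) the radicand in (\ref{eq:exact}) is $(p^2-|c|^2)/4$, which completes the proof.
\hfill$\square$

\end{document}
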